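\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Chern classes of Richardson cells]{Chern--Schwartz--MacPherson classes of Richardson cells, cluster coordinates, and Kumar's positivity conjecture}
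\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C17, 14M15; Secondary 13F60, 14J60, 14N15}
\keywords{Chern--Schwartz--MacPherson class; Richardson cell; cluster algebra; Bogomolov inequality}

\begin{abstract}
Kumar conjectured that the Chern--Schwartz--MacPherson class of a Richardson cell in $G/B$ is a nonnegative combination of Schubert classes. We show that this class is the push-forward of a product of total Chern classes of symplectic vector bundles, one for each connected component of the cluster diagram of the cell. We combine this with Bogomolov's instability theorem to prove the conjecture for all cells whose mutable exchange matrix has rank at most two. The result holds in every Lie type, for every Schubert coefficient, and torus-equivariantly. It covers all cells on which the maximal torus acts with complexity at most three. The general case of the conjecture is not settled here.
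\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety. MacPherson's transformation \cite{M} attaches to each constructible subset $U\subseteq X$ a homology class $\csm(U)$, its \emph{Chern--Schwartz--MacPherson} (CSM) class. This class is additive in $U$, and $\csm(X)=c(TX)\cap[X]$ when $X$ is smooth. Ohmoto \cite{O} constructed an equivariant version.

Take now $X=G/B$, where $G$ is a complex simple group of adjoint type, with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$, and Weyl group $W$. Write $X(w)^\circ=BwB/B$ and $Y(w)^\circ=B^-wB/B$ for the Schubert cells, and $X(w)$, $Y(w)$ for their closures. The CSM classes of Schubert cells, and the motivic Chern classes which refine them, are generated by Demazure--Lusztig operators \cite{AM,AMSS2}. Both papers propose positivity conjectures for the resulting Schubert expansions. For non-equivariant CSM classes, positivity was proved by Huh \cite{H} for Grassmannians, and by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS1} in general.

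The next case is the intersection of two cells. For $u\le v$ in $W$, consider the \emph{Richardson cell} and the expansion of its class:
\[
R(u,v)^\circ:=Y(u)^\circ\cap X(v)^\circ,\qquad
\csm(R(u,v)^\circ)=\sum_{w\in W}c_{u,v}^w\,[X(w)] .
\]

\begin{conj}[Kumar \cite{Ku}]\label{conj:K}
For all $u\le v$ and all $w$, one has $c_{u,v}^w\ge0$.
\end{conj}

Kumar records that Xiong arrived at a similar conjecture; see also \cite[\S9]{FGX}. By the duality from \cite{AMSS1} and Sch\"urmann's transversality formula \cite{Sch},
\[
[Y(w)]\cdot\csm(X(v)^\circ)=\sum_{u\le v}c_{u,v}^w\,\csm(X(u)^\circ).
\]
Thus the conjecture predicts that every Schubert class acts positively on the basis of CSM classes. For $\ell(w)=\ell(v)-\ell(u)$ the numbers $c_{u,v}^w$ are the ordinary Schubert structure constants.

Kumar proved that $c_{u,v}^w=0$ unless $\ell(v)-\ell(u)-\ell(w)$ is even, and he reports computer verifications for $\mathrm{SL}_5$ and in rank two. Positivity for special $w$ follows from the Chevalley formula \cite{AMSS1}, and in type A from the Pieri rules of Fan, Guo and Xiong \cite{FGX}. One consequence of the conjecture, the sign of the Euler characteristic of a general triple intersection of cells, was proved by Sch\"urmann, Simpson and Wang \cite{SSW}. In type A the conjecture would follow from the nonnegativity conjecture of Fomin and Kirillov \cite{FK}, through the representation studied by Lee \cite{Lee}. That conjecture has recently been disproved \cite{FKc}.

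In this paper we place no condition on $w$ or on the Lie type, and we restrict the cell instead. This falls short of a proof of Conjecture~\ref{conj:K}.

\subsection{Statement of results}
The coordinate ring of $R(u,v)^\circ$ is a cluster algebra \cite{CGGLSS,GLS}. Fix a seed, and let $\sB=(b_{ij})$ be the square part of its exchange matrix, indexed by the mutable variables. The \emph{diagram} of the cell is the graph on the mutable indices in which $i$ and $j$ are adjacent if $b_{ij}\neq0$. Each connected component $C$ gives a diagonal block $\sB_C$. The components, and the ranks of these blocks, do not change under mutation.

Identify $H_T^*(\mathrm{pt})$ with $\Z[\alpha_1,\dots,\alpha_r]$, where the simple root $\alpha_i$ stands for the first Chern class of the $T$-module of weight $\alpha_i$. Write
\[
\csm^T(R(u,v)^\circ)=\sum_{w\in W}c_{u,v}^w(\alpha)\,[X(w)]_T ,
\]
so that $c_{u,v}^w$ is the constant term of $c_{u,v}^w(\alpha)$. Our main result is the following.

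\begin{theorem}\label{thm:main}
Let $u\le v$ in $W$.

(a) If $\sB$ has rank at most $2$, then $c_{u,v}^w(\alpha)\in\Z_{\ge0}[\alpha_1,\dots,\alpha_r]$ for every $w\in W$. In particular, Conjecture~\ref{conj:K} holds for $R(u,v)^\circ$.

(b) If each block $\sB_C$ has rank at most $2$, then $c_{u,v}^w\ge0$ for every $w$ of length $\ell(v)-\ell(u)-2$.
\end{theorem}

No bound is imposed on the dimension of the cell or on the size of $\sB$. The proof starts from a factorization which holds for all Richardson cells. Let $\theta:V\to X$ be the Bott--Samelson type resolution of the closure of $R(u,v)^\circ$, recalled in \S\ref{s:res}.

\begin{theorem}\label{thm:fact}
For every $u\le v$ there are $T$-equivariant symplectic vector bundles $E_C$ on $V$, indexed by the components of the diagram, such that
\[
\csm^T(R(u,v)^\circ)=\theta_*\Bigl(\prod_Cc^T(E_C)\cap[V]_T\Bigr).
\]
The rank of $E_C$ is $2|C|-\operatorname{rank}\sB_C$.
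\end{theorem}

Odd Chern classes of symplectic bundles vanish rationally, so this also explains Kumar's parity theorem. When $\sB_C$ has rank two, we represent the classes $c_{2s}(E_C)$ with $s\ge2$ by effective cycles. For $c_2(E_C)$ we construct no such cycle. We show instead that a negative value on a general intersection with a Schubert variety would produce a big line bundle of logarithmic $1$-forms on a surface, which is impossible.

This last step adapts the argument of Bogomolov \cite{Bo} and Miyaoka \cite{Mi} for surfaces of general type. Logarithmic tangent bundles were used to prove positivity of CSM classes by Huh \cite{H}. The symplectic forms on the $E_C$ come from the Poisson structures of Gekhtman, Shapiro and Vainshtein \cite{GSV}. The torus actions in \S\ref{s:zero} are studied, for other purposes, in \cite{LS,CGSS}. For the equivariant statement we use Anderson's transversality argument \cite{An}.

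\subsection{Applications}
The hypothesis of Theorem~\ref{thm:main}(a) can often be checked without computing a seed. Recall that the \emph{complexity} of a torus action is the codimension of a general orbit.

\begin{corol}\label{cor:crit}
Let $u\le v$ and $d=\ell(v)-\ell(u)$. Each of the following conditions implies that $c_{u,v}^w(\alpha)\in\Z_{\ge0}[\alpha_1,\dots,\alpha_r]$ for all $w$:
\begin{enumerate}
\item[(a)] $T$ acts on $R(u,v)^\circ$ with complexity at most $3$;
\item[(b)] the Kazhdan--Lusztig $R$-polynomial $R_{u,v}(q)=q^d-aq^{d-1}+\cdots$ satisfies $a\ge d-3$.
\end{enumerate}
\end{corol}

By push-forward one obtains positivity for the corresponding open projected Richardson varieties in $G/P$, whose classes were studied in \cite{FGSX}. For instance, the corollary applies to the open positroid variety of any skew shape containing at most three $2\times2$ squares; see Example~\ref{ex:skew}.

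\section{Richardson cells and their resolutions}\label{s:res}

In this section we recall the compactification on which we compute the CSM class. Homology and cohomology have rational coefficients from now on.

Fix $u\le v$ and set $U=R(u,v)^\circ$. This is a smooth irreducible affine variety of dimension $d=\ell(v)-\ell(u)$. Let $Z\to X(v)$ be a Bott--Samelson resolution, let $Z'\to Y(u)$ be an opposite one, and put
\[
V:=Z\times_XZ' .
\]
Let $\theta:V\to X$ be the natural map, and let $D\subset V$ be the union of the preimages of the boundary divisors $\partial Z$ and $\partial Z'$. The following facts are well known; see \cite[\S4.2]{Br}.

\begin{prop}\label{prop:res}
The variety $V$ is a smooth irreducible projective $T$-variety, $D$ is a simple normal crossing divisor, and $\theta$ maps $V\smallsetminus D$ isomorphically onto $U$. Moreover, $\omega_V(D)\cong\cO_V$.
\end{prop}

We identify $U$ with $V\smallsetminus D$, and we set
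\[
E:=\Omega^1_V(\log D).
\]
The formula of \cite{A} for the complement of a normal crossing divisor follows from inclusion--exclusion, and so it also holds equivariantly. It gives
\begin{equation}\label{eq:csm}
\csm^T(U)=\theta_*\bigl(c^T(E^\vee)\cap[V]_T\bigr),\qquad
c_{u,v}^w(\alpha)=\int_Vc^T(E^\vee)\cdot\theta^*[Y(w)]_T .
\end{equation}

A regular form on a smooth variety is \emph{logarithmic} if it has logarithmic poles on a simple normal crossing compactification. This property is independent of the compactification, and it is preserved by restriction to open subsets \cite[\S3.2]{De}. On a torus the logarithmic forms are exactly the translation invariant ones, as one sees on a toric compactification.

\section{Cluster coordinates and the logarithmic cotangent bundle}

In this section we describe $E$ at every point of codimension one, and we deduce Theorem~\ref{thm:fact}.

\subsection{The cluster structure}
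We use the following result.

\begin{theorem}[\cite{CGGLSS,GLS}]\label{thm:cluster}
The ring $\C[U]$ is a cluster algebra, with invertible frozen variables, and it coincides with the corresponding upper cluster algebra. A seed consists of mutable variables $x_1,\dots,x_n$, frozen variables $x_{n+1},\dots,x_d$, and an integer $d\times n$ matrix $(b_{ij})$ of rank $n$ whose top $n\times n$ block $\sB$ is skew-symmetrizable.
\end{theorem}

Fix positive integers $\delta_j$ with $\delta_ib_{ij}=-\delta_jb_{ji}$ for $i,j\le n$. Let $M=\C^d$, with standard basis $e_i$. For $j\le n$ let $b_j=\sum_ib_{ij}e_i$ be the $j$-th column, and set
\[
y_j=\prod_ix_i^{b_{ij}},\qquad
x_j'=\frac{1+y_j}{x_j}\prod_ix_i^{\max(-b_{ij},0)} .
\]
The variety $U$ contains as open subsets the torus $U_0$ with coordinates $x_1,\dots,x_d$, and the tori $U_j$ obtained by replacing $x_j$ with $x_j'$. We have
\begin{equation}\label{eq:wall}
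U_j\smallsetminus U_0=U_j\cap\{x_j=0\}=U_j\cap\{y_j=-1\},
\end{equation}
and $x_j$ does not vanish on any of the other tori $U_i$.

Since the exchange matrix has full rank, every regular function on $U_0\cup\dots\cup U_n$ belongs to the upper cluster algebra \cite[Corollary~1.9]{BFZ}. As $U$ is smooth and affine, it follows that the complement of this union has codimension at least two in $U$.

We identify $m\in M$ with the rational form $\sum m_i\dlog x_i$, so that $M\otimes\C(V)$ is the space of all rational $1$-forms. Define
\[
\tau_j:M\to M,\qquad\tau_j(m)=m_jb_j\qquad(1\le j\le n).
\]
Since $b_{jj}=0$, we have $\tau_j^2=0$.

\begin{lemma}\label{lem:tensor}
Let $t\in M^{\otimes p}\otimes(M^\vee)^{\otimes q}$ be fixed by $1+c\tau_j$ for all $j\le n$ and all $c\in\C$. Then $t$ is a regular section of $E^{\otimes p}\otimes(E^\vee)^{\otimes q}$ on $V$.
\end{lemma}

\begin{proof}
It suffices to check regularity at the generic point of each prime divisor $F\subset V$. Let $\sigma$ be a nowhere vanishing section of $\omega_V(D)$. Its restriction to $U_0$ is logarithmic, so after scaling $\sigma=\dlog x_1\wedge\dots\wedge\dlog x_d$.

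If $F\subseteq D$, then each $\dlog x_i$ is a section of $E$ at the generic point of $F$. The wedge product of these sections generates $\det E$, so they form a basis. They also form a basis if $F$ meets $U_0$. In both cases $t$ is regular along $F$.

Otherwise $F$ meets some $U_j$, where a basis is given by $\dlog x_j'$ and the $e_i$ with $i\ne j$. With $h_j=y_j/(1+y_j)$ we have
\[
\dlog x_j'=-(e_j-h_jb_j)+\sum_{i\ne j}\max(-b_{ij},0)\,e_i .
\]
Hence the vectors $(1-h_j\tau_j)e_i$, for $1\le i\le d$, form a basis along $F$. By hypothesis, $t$ has constant coefficients in this basis.
\end{proof}

\begin{lemma}\label{lem:T}
The forms $\dlog x_i$ and the functions $y_j$ are $T$-invariant.
\end{lemma}

\begin{proof}
An element $\xi\in\operatorname{Lie}T$ defines a section of $E^\vee$. The contraction $\iota_\xi\sigma$ is a logarithmic form, so it is translation invariant on each of the tori $U_0,\dots,U_n$. Therefore so is $\xi$, and all the $x_i$ and $x_j'$ are $T$-eigenfunctions. It follows that $y_j$ and $1+y_j$ are both eigenfunctions, which forces $y_j$ to be invariant.
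\end{proof}

\subsection{The factorization}\label{ss:fact}
Let $M_\fr\subseteq M$ be the span of $e_{n+1},\dots,e_d$. For a component $C$ of the diagram, set
\[
L_C=\operatorname{span}(e_j:j\in C),\qquad
P_C=\operatorname{span}(b_j:j\in C),\qquad
K_C=P_C\cap M_\fr .
\]
Then $P_C\subseteq L_C\oplus M_\fr$, and the projection of $P_C$ to $L_C$ has dimension $\operatorname{rank}\sB_C$. Choose a complement $L_C'$ to this projection in $L_C$, and let $M_C=P_C\oplus L_C'$. The map $M_C\to L_C$ is surjective with kernel $K_C$, so
\[
\dim K_C=|C|-\operatorname{rank}\sB_C,\qquad
\dim M_C=\operatorname{rank}\sB_C+2\dim K_C .
\]
The spaces $K_C$ are independent, because the $b_j$ are. Choosing a complement $M'$ to their sum in $M_\fr$, we obtain
\begin{equation}\label{eq:M}
M=M'\oplus\bigoplus_CM_C .
\end{equation}
For $j\in C$, the operator $\tau_j$ preserves $M_C$ and annihilates the other summands.

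Define a skew form on $M_C$ by declaring $L_C'$ isotropic and setting
\[
\langle b_j,m\rangle=\delta_jm_j\qquad(j\in C,\ m\in M_C).
\]
This is consistent because $\delta_ib_{ij}=-\delta_jb_{ji}$. The form is nondegenerate. Indeed, a vector in its radical projects to zero in $L_C$, so it lies in $K_C$ and can be written as $\sum a_jb_j$. Then $\sum a_j\delta_jm_j=0$ for all $m\in M_C$, and the surjectivity of $M_C\to L_C$ gives $a_j=0$ for all $j$. We also note that
\begin{equation}\label{eq:perp}
K_C\subseteq P_C=K_C^\perp ,
\end{equation}
since $P_C$ is orthogonal to $K_C$ and has the complementary dimension.

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
For $j\in C$, the operator $1+c\tau_j$ is a symplectic transvection of $M_C$. Thus Lemma~\ref{lem:tensor} applies to the projectors of \eqref{eq:M}, to the skew forms and their inverses, and to the elements of $M'$ and of its dual. We obtain a decomposition
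\[
E=(M'\otimes\cO_V)\oplus\bigoplus_CE_C ,
\]
in which $E_C$ is a symplectic bundle generically spanned by $M_C$. By Lemma~\ref{lem:T}, the decomposition, the forms, and the sections in $M'$ are $T$-invariant. Since $E_C^\vee\cong E_C$, the theorem follows from \eqref{eq:csm}.
\end{proof}

\section{Zero loci and the higher Chern classes}\label{s:zero}

The elements of $K_C$ are killed by all $\tau_j$, so they are $T$-invariant global sections of $E_C$. In this section we bound the dimension of their zero loci, and we use them to represent Chern classes by effective cycles.

Put $K=\bigoplus_CK_C$. Under the symplectic form, $\kappa=\sum_{j\in C}a_jb_j\in K_C$ corresponds to the vector field
\[
\xi_\kappa=\sum_{j\in C}a_j\delta_j\,x_j\frac{\partial}{\partial x_j}\ \in H^0(V,E_C^\vee).
\]
We extend this linearly to $K$. The sections $\kappa$ and $\xi_\kappa$ have the same zero scheme.

The subspace $K$ is defined over $\Q$, so the fields $\xi_\kappa$ form the Lie algebra of a subtorus $H$ of $U_0$. Their flows on the compact manifold $V$ extend the translation action of $H$ on $U_0$. The extended action is both holomorphic and rational, hence algebraic. It preserves the components of $D$, the bundles $E_C$, and their symplectic forms.

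For $p\in V$ let $K_p=\{\kappa\in K:\kappa(p)=0\}$. Choose local coordinates $z_1,\dots,z_d$ at $p$ which are eigenfunctions for the identity component of the stabilizer $H_p$, and such that $D=\{z_1\cdots z_e=0\}$. An element of $\operatorname{Lie}H_p$ has the form
\begin{equation}\label{eq:lin}
\xi_\kappa=\sum_i\lambda_i(\kappa)\,z_i\frac{\partial}{\partial z_i} .
\end{equation}
It vanishes at $p$ as a section of $E^\vee$ if and only if $\lambda_i(\kappa)=0$ for all $i\le e$. Thus $K_p$ is a rational subspace of $K$. A torus action on $V$ has finitely many stabilizers and isotropy weights, so only finitely many subspaces $K_p$ occur.

\begin{lemma}\label{lem:zero}
Choose rational subspaces $K_C'\subseteq K_C$, and let $\Sigma$ be a connected component of the common zero scheme of the sections in $\bigoplus_CK_C'$.

(a) The scheme $\Sigma$ is smooth, $T$-stable, and transverse to all strata of $D$.

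(b) If $K_C'=0$, then $E_C|_\Sigma\to\Omega^1_\Sigma(\log D|_\Sigma)$ is generically injective.

(c) The codimension of $\Sigma$ is a sum of integers $m_C$, over the components with $K_C'\ne0$. Here $m_C=2$ if $|C|=1$, and $m_C\ge2\dim K_C'+2$ if $|C|>1$.
\end{lemma}

\begin{proof}
By \eqref{eq:lin}, the scheme $\Sigma$ is locally defined by those $z_i$ whose weight is nonzero on $\bigoplus K_C'$. None of these is an equation of a branch of $D$. Since the sections are $T$-invariant and $T$ is connected, this proves (a). In particular we can choose $p\in\Sigma\cap U$.

For $\kappa\in K_C'$, let $A_\kappa$ be the linear part of $\xi_\kappa$ at $p$. This endomorphism of $T_pV=E^\vee(p)$ preserves every summand. It is the derivative of a section of $E_C^\vee$, so its image lies in $E_C^\vee(p)$. Hence it annihilates the other summands. The space $T_p\Sigma$ is the common kernel of all the $A_\kappa$. It contains $E_C^\vee(p)$ when $K_C'=0$, which proves (b).

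It also follows that the codimension of $\Sigma$ is $\sum m_C$, where $m_C$ is the number of nonzero weights of $K_C'$ on $E_C^\vee(p)$, counted with multiplicity. This representation is symplectic, and it is faithful by \eqref{eq:lin}. So the nonzero weights come in opposite pairs and span the dual of $K_C'$. Therefore $m_C$ is even and $m_C\ge2\dim K_C'$. If $|C|=1$, then $E_C$ has rank two and $m_C=2$.

It remains to show that $m_C=2\dim K_C'>0$ implies $|C|=1$. In this case one weight from each pair gives a basis of the dual of $K_C'$. Hence there is a nonzero $\kappa\in K_C'\cap\Z^d$ such that, near $p$,
\[
\xi_\kappa=\lambda\Bigl(z_+\frac{\partial}{\partial z_+}-z_-\frac{\partial}{\partial z_-}\Bigr),\qquad\lambda\ne0,
\]
for two of the coordinates $z_+,z_-$. Consider the frozen monomial $\varphi=\prod x_i^{\kappa_i}$. It is killed by $\xi_\kappa$, so its Taylor series involves $z_+$ and $z_-$ only through $z_+z_-$. Also $d\varphi=\varphi\kappa$ vanishes on $\{z_+=z_-=0\}$. Therefore $\varphi$ is constant on each of the two hypersurfaces $\{z_\pm=0\}$.

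Write $\kappa=\sum a_jb_j$ and choose $j\in C$ with $a_j\ne0$. The regular function $x_j$ has nonzero weight for $\xi_\kappa$, so it vanishes on one of these hypersurfaces. That hypersurface meets $U_0\cup\dots\cup U_n$, so by \eqref{eq:wall} it contains a nonempty analytic open subset of $U_j\cap\{y_j=-1\}$. On this subset $\dlog\varphi$ is proportional to $\dlog y_j$. Both forms are translation invariant on $U_j$, so $\kappa$ is proportional to $b_j$. Thus $b_j\in M_\fr$, which says that $C=\{j\}$.
\end{proof}

If $j$ is an isolated vertex of the diagram, then $K_{\{j\}}=\C b_j$. For a set $J$ of isolated vertices, let $\Sigma_J$ be the common zero scheme of the $b_j$ with $j\in J$; in particular $\Sigma_\emptyset=V$. By Lemma~\ref{lem:zero}, it is empty or smooth of codimension $2|J|$. Hence
\begin{equation}\label{eq:iso}
\prod_{j\in J}c_2^T(E_{\{j\}})\cap[V]_T=[\Sigma_J]_T .
\end{equation}

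\begin{prop}\label{prop:higher}
Let $\Sigma$ be a connected component of some $\Sigma_J$, and let $C$ be a component of the diagram with $\operatorname{rank}\sB_C=2$.

(a) For $s\ge2$, the class $c^T_{2s}(E_C)\cap[\Sigma]_T$ is represented by an effective $T$-stable cycle.

(b) There is a closed $T$-stable subset $\Delta\subset\Sigma$ of codimension at least $4$, and an exact sequence of equivariant bundles on $\Sigma\smallsetminus\Delta$,
\[
0\to\cO^{\oplus k}\to\cG\to Q\to0,
\]
with the following properties. The bundle $Q$ has rank two, the bundles $\cO^{\oplus k}$ and $\det Q$ are equivariantly trivial, and $c_2^T(Q)$ is the restriction of $c_2^T(E_C)$. There is a generically injective equivariant map $\cG\to\Omega^1_\Sigma(\log D|_\Sigma)$ whose image is annihilated by the vector fields of $\operatorname{Lie}T$.
\end{prop}

\begin{proof}
Let $k=\dim K_C$, so that $E_C$ has rank $2k+2$. For $s\ge1$ put
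\[
\Delta_s=\{p\in\Sigma:\dim(K_p\cap K_C)\ge s\}.
\]
Apply Lemma~\ref{lem:zero}(c) to the finitely many subspaces $K_p\cap K_C$, together with the $K_{\{j\}}$ for $j\in J$. It shows that $\Delta_s$ has codimension at least $2s+2$ in $\Sigma$.

Choose a general flag $K_C=K^1\supset K^2\supset\dots\supset K^{k+1}=0$, where $K^s$ has codimension $s-1$. Then $K^s\cap K_p=0$ exactly when $p\notin\Delta_s$. By \eqref{eq:perp}, the sections in $K^s$ therefore span a trivial isotropic subbundle of $E_C$ on $\Sigma\smallsetminus\Delta_s$. The quotient $Q_s=(K^s)^\perp/K^s$ is a symplectic bundle of rank $2s$, and $c^T(Q_s)=c^T(E_C)$ on this open set.

For (a) we may assume $2\le s\le k+1$. An element of $K^{s-1}\smallsetminus K^s$ gives an invariant section of $Q_s$. Its zero locus is $\Delta_{s-1}\smallsetminus\Delta_s$, which has codimension at least $2s$. The section is thus regular, and its zero cycle represents $c_{2s}^T(Q_s)$. Since $\Delta_s$ has codimension greater than $2s$, the closure of this cycle represents $c^T_{2s}(E_C)\cap[\Sigma]_T$.

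For (b) take $\Delta=\Delta_1$, $\cG=K_C^\perp$ and $Q=Q_1$. The map to logarithmic forms is generically injective by Lemma~\ref{lem:zero}(b). The bundle $\cG$ is the restriction of the subbundle $K_C^\perp\subseteq E_C$, which is defined on the open set $\{p\in V:K_p\cap K_C=0\}$. By \eqref{eq:perp}, that subbundle is generically spanned by the forms $\dlog y_j$ with $j\in C$. These are annihilated by $\operatorname{Lie}T$, by Lemma~\ref{lem:T}.
\end{proof}

\section{A Bogomolov inequality for moving surfaces}

In this section we treat the second Chern class. We use three classical results about a smooth projective surface $Z$.

\begin{enumerate}
\item[(B1)] A rank two bundle on $Z$ with trivial determinant and $c_2<0$ contains a big line bundle as a subsheaf. This is Bogomolov's instability theorem \cite{Bo}.
\item[(B2)] If $A$ is nef and big, then $H^1(Z,A^{-1})=0$; see \cite[\S5]{EV}.
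\item[(B3)] If $A$ is big and $F$ is a simple normal crossing divisor, then every map $A\to\Omega^1_Z(\log F)$ is zero. This is the Bogomolov--Sommese vanishing theorem; see \cite[Corollary~6.9]{EV}.
\end{enumerate}

\begin{prop}\label{prop:bog}
Let $Y$ be a smooth irreducible projective variety, $F\subset Y$ a simple normal crossing divisor, and $\Delta\subsetneq Y$ a closed subset. On $Y\smallsetminus\Delta$, let
\[
0\to\cO^{\oplus k}\to\cG\to Q\to0
\]
be an exact sequence of bundles, with $Q$ of rank two and trivial determinant, and let $\cG\to\Omega^1_Y(\log F)$ be generically injective.

Let $S$ be an irreducible variety, and let $\cZ\subseteq S\times Y$ be an irreducible closed subvariety of dimension $\dim S+2$ which dominates both factors. Assume that the general fiber $\cZ_s$ does not meet $\Delta$. Then $\int_{\cZ_s}c_2(Q)\ge0$ for general $s\in S$.
\end{prop}

\begin{proof}
Choose a projective resolution $\widetilde\cZ\to\cZ$ on which the reduced preimage $\widetilde F$ of $F$ has simple normal crossings. After shrinking $S$, we may assume that $S$ is smooth, that no fiber meets $\Delta$, and that $\widetilde\cZ$ and all strata of $\widetilde F$ are smooth over $S$. We use the same letters for the pull-backs of $\cG$ and $Q$.

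Since $\widetilde\cZ$ dominates $Y$, the map $\cG\to\Omega^1_{\widetilde\cZ}(\log\widetilde F)$ is injective on a dense open set. For general $s$, this open set meets every component of $\widetilde\cZ_s$, and the cycle $[\widetilde\cZ_s]$ pushes forward to $[\cZ_s]$. Let $Z$ be a component of such a fiber. Then $\cG|_Z$ is a subsheaf of the middle term of
\begin{equation}\label{eq:conormal}
0\to\cO_Z^{\oplus\dim S}\to\Omega^1_{\widetilde\cZ}(\log\widetilde F)|_Z\to\Omega^1_Z(\log\widetilde F|_Z)\to0 .
\end{equation}

Suppose that $\int_Zc_2(Q)<0$. By (B1) there is a big line bundle $L\subset Q|_Z$. Write $L^{\otimes m}=A_0\otimes\cO(R)$, with $m>0$, $A_0$ ample and $R$ effective. Adjoin to $\C(Z)$ the $m$-th roots of local equations of $R$ on a finite affine cover, then normalize and resolve. This gives a generically finite morphism $\pi:Z'\to Z$ from a smooth projective surface, with $\pi^*R=mR'$ for an effective divisor $R'$. We may assume that the reduced preimage $F'$ of $\widetilde F$ has simple normal crossings.

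The line bundle $A=\pi^*L\otimes\cO(-R')$ is a subsheaf of $\pi^*Q$. It is nef and big, because $A^{\otimes m}=\pi^*A_0$. By (B2), the inclusion $A\to\pi^*Q$ lifts to $\pi^*\cG$. So $A$ is a subsheaf of the pull-back of the middle term of \eqref{eq:conormal}. Its image in
\[
\pi^*\Omega^1_Z(\log\widetilde F|_Z)\subseteq\Omega^1_{Z'}(\log F')
\]
is zero by (B3). Hence $A$ is a subsheaf of a trivial bundle, which is impossible for a big line bundle.
\end{proof}

\section{Positivity for CSM classes of Richardson cells}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:crit}. Call a class $\gamma\in H_*^T(V)$ \emph{positive} if the polynomial $\int\theta^*[Y(w)]_T\cap\gamma$ has nonnegative coefficients in $\alpha_1,\dots,\alpha_r$ for every $w\in W$. By Graham's theorem \cite{Gr}, applied to the image in $X$, the class of an effective $T$-stable cycle is positive.

\subsection{Proof of the main theorem}
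The remaining ingredient is the following.

\begin{prop}\label{prop:c2}
In the setting of Proposition~\ref{prop:higher}, the class $c_2^T(E_C)\cap[\Sigma]_T$ is positive.
\end{prop}

\begin{proof}
Fix $w\in W$ and integers $n_i\ge0$ with $\sum n_i=\ell(w)+2-\dim\Sigma$. Let $T$ act on $\EE=\prod_i(\C^{n_i+1}\smallsetminus0)$ through $\alpha_i$ on the $i$-th factor. The action is free, with quotient $\PP=\prod_i\PP^{n_i}$. For a $T$-variety or equivariant bundle $Y$, write $Y_\PP=(\EE\times Y)/T$. The module of weight $\alpha_i$ gives the bundle $\cO(1)$ of the $i$-th factor. So the coefficient of $\prod\alpha_i^{n_i}$ in the polynomial under consideration is
\begin{equation}\label{eq:coef}
\int_{\Sigma_\PP}c_2\bigl((E_C)_\PP\bigr)\cdot\theta^*[Y(w)_\PP] .
\end{equation}

Let $N$ be the unipotent radical of $B$, with Lie algebra $\mathfrak n$. The bundle $\mathfrak n_\PP$ is a sum of globally generated line bundles. An element $s$ of the vector space $S=H^0(\PP,\mathfrak n_\PP)$ is an equivariant map $\EE\to\mathfrak n$. It defines an automorphism of $X_\PP$ by
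\[
g_s[e,x]=[e,\exp(s(e))x] ,
\]
and $g_s$ acts trivially on cohomology because $S$ is connected.

We claim that the map $S\times Y(w)_\PP\to X_\PP$, $(s,y)\mapsto g_s(y)$, is flat. Locally over $\PP$, it is the composition of two maps. The first is induced by the evaluation map $S\times\PP\to N_\PP$, which is smooth. The second is induced by the action map $N\times Y(w)\to X$. This is the restriction to an open subset of the fiber bundle $G\times^{B^-}Y(w)\to X$, so it is flat, and the claim follows.

By base change, the scheme
\[
\cZ=\{(s,p)\in S\times\Sigma_\PP:\ g_s^{-1}\theta(p)\in Y(w)_\PP\}
\]
is flat over $\Sigma_\PP$, of relative dimension $\dim S-\ell(w)$. Hence each of its irreducible components $\cZ^i$ dominates $\Sigma_\PP$ and has dimension $\dim S+2$. The preimage of $\Delta_\PP$ in $\cZ$ has dimension less than $\dim S$, so a general fiber $\cZ_s$ avoids $\Delta_\PP$.

The scheme $\cZ$ is the preimage of $Y(w)_\PP$ under a morphism of smooth varieties, and it has the expected dimension. So the pull-back of $[Y(w)_\PP]$ is a combination of the $[\cZ^i]$ with positive multiplicities $\mu_i$; see \cite[\S\S7.1, 8.2]{Fu}. Restricting to a general $s$, we find that
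\[
\theta^*[Y(w)_\PP]=\sum_i\mu_i[\cZ^i_s] ,
\]
where only the components dominating $S$ contribute.

Finally, pull back the map $\cG\to\Omega^1_\Sigma(\log D|_\Sigma)$ to $\EE\times(\Sigma\smallsetminus\Delta)$. It is equivariant, and its image vanishes on the tangent spaces to the $T$-orbits. It therefore descends to a generically injective map
\[
\cG_\PP\to\Omega^1_{\Sigma_\PP}\bigl(\log(D|_\Sigma)_\PP\bigr)
\]
on $\Sigma_\PP\smallsetminus\Delta_\PP$. The bundles $(\cO^{\oplus k})_\PP$ and $\det Q_\PP$ are trivial. Proposition~\ref{prop:bog} now gives
\[
\int_{\cZ^i_s}c_2\bigl((E_C)_\PP\bigr)=\int_{\cZ^i_s}c_2(Q_\PP)\ge0
\]
for each $i$. Thus \eqref{eq:coef} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each block $\sB_C$ has even rank, and it has rank zero exactly when $C$ is a single vertex. The odd Chern classes of each $E_C$ vanish.

Under the hypothesis of (a), at most one component $C$ has more than one vertex, and its block has rank two. By Theorem~\ref{thm:fact} and \eqref{eq:iso}, the class $\csm^T(U)$ is the push-forward of
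\[
\sum_J\Bigl(1+c_2^T(E_C)+\sum_{s\ge2}c_{2s}^T(E_C)\Bigr)\cap[\Sigma_J]_T .
\]
Here $J$ ranges over the sets of isolated vertices, and the terms involving $E_C$ are omitted if there is no such component. The cycles $[\Sigma_J]_T$ are effective. The terms with $c_2^T$ are positive by Proposition~\ref{prop:c2}, and the remaining terms are effective by Proposition~\ref{prop:higher}(a). This proves (a).

For (b), the part of $\csm(U)$ of codimension two is the push-forward of $\sum_Cc_2(E_C)\cap[V]$. Each summand is the non-equivariant specialization of a positive class: by \eqref{eq:iso} if $|C|=1$, and by Proposition~\ref{prop:c2} with $\Sigma=V$ otherwise.
\end{proof}

\subsection{Criteria and examples}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
Since $\sB$ has even rank, it is enough to show that $n\le3$.

The functions $y_1,\dots,y_n$ are algebraically independent, because the $b_j$ are linearly independent. They are $T$-invariant by Lemma~\ref{lem:T}. So $n$ is at most the complexity, which settles case (a).

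By Deodhar's decomposition \cite{Deo}, the Hodge--Deligne polynomial of $U$ is $R_{u,v}(q)$, where $q$ is the product of the two variables. The torus $U_0$ contributes $-d$ to the coefficient of $q^{d-1}$. Its complement contributes the number of its components of dimension $d-1$, which is at least $n$ by \eqref{eq:wall}. Hence $n\le d-a$, which settles case (b).
\end{proof}

\begin{example}\label{ex:skew}
In type A, let $u\le v$ be Grassmannian permutations with the same descent, corresponding to partitions $\mu\subseteq\lambda$. Then $U$ maps isomorphically onto an open positroid variety of dimension $|\lambda/\mu|$. The $T$-fixed points of its closure are the partitions between $\mu$ and $\lambda$.

Adding a box changes the weight of a fixed point by the simple root attached to the diagonal of that box. So the moment polytope, and hence the general orbit, has dimension equal to the number of diagonals which meet $\lambda/\mu$. The complexity is therefore the number of $2\times2$ squares in $\lambda/\mu$. If there are at most three, then Corollary~\ref{cor:crit} shows that the equivariant CSM class of this open positroid variety is Schubert positive, whatever the size of the shape.
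\end{example}

\begin{remark}
The argument stops at two points. If $\sB_C$ has rank at least four, Bogomolov's theorem may produce a destabilizing subsheaf of rank greater than one, to which (B3) does not apply. If two blocks have rank two, the factorization contains the product $c_2(E_C)\,c_2(E_{C'})$, and nonnegativity of each factor on moving surfaces does not by itself control the product. Removing the hypothesis of Theorem~\ref{thm:main}(a) by this method would require new ideas in both situations.
\end{remark}

\end{document}
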